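# The largest spectral gap of a quantum graph of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a compact metric graph with total length L, first Betti number β and N leaves, and let k_n² be the n-th positive eigenvalue of its Laplacian. We prove that k_nL ≤ π(β + N/2 + Cn) with an absolute constant C. For every topology this is optimal up to the term Cn; the best previous coefficient of β was 3/2. When β + N is large we prove the sharp inequality k₁L ≤ π(β + N/2 + 1), with equality only for equilateral pumpkins. We also solve the Band–Lévy maximization problem exactly for every graph that is combinatorially far from a pumpkin.

## 1. Introduction

Let G be a finite connected graph, with loops and multiple edges allowed. We suppress vertices of degree two and exclude the interval and the circle. Let E be the number of edges, β the first Betti number (the genus), and N the number of leaves.

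A choice of edge lengths ℓ_e > 0 gives a metric graph Γ of total length L. Its Laplacian, with continuity and Kirchhoff conditions, has eigenvalues 0 = k₀² < k₁² ≤ k₂² ≤ ….

How large can the spectral gap be? Borthwick, Corsi and Jones [BCJ] gave a sharp answer when the diameter and the number of vertices are fixed. We fix the length and the topology, and study

$$\Lambda_n(G)=\sup_{\ell}\;k_nL .$$

This is the graph analogue of maximizing λ₁·Area on a surface of given genus. Determining Λ₁(G) for every G is the maximization problem of Band and Lévy [BL], who completely solved the corresponding minimization problem.

There are two model graphs.

- A *pumpkin* consists of two vertices joined by β+1 edges. If it is equilateral, then k₁L = π(β+1).
- A *stower* consists of β loops and N pendant edges at one vertex. It is called equilateral if all loops have a common length and all pendant edges have half that length. Then k₁L = π(β+N/2), apart from the case β = N = 1.

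### Previous results

Kennedy, Kurasov, Malenová and Mugnolo [KKMM] proved Λ₁ ≤ πE. Band and Lévy improved this to π(E − N/2) for E ≥ 3. For cubic graphs both bounds equal 3π(β−1).

Ariturk [A] proved Λ_n ≤ π(2β + N/2 + n − 1). To my knowledge, the best general bound is that of Berkolaiko, Kennedy, Kurasov and Mugnolo [BKKM]:

$$\Lambda_n(G)\le\pi\left(\tfrac32\beta+\tfrac N2+n-1\right).$$

It is attained by special graphs for suitable n; see [KS, S].

The exact value of Λ₁ was known for special families. These include trees, stowers, pumpkins and certain one-point unions [KKMM, BL]. They also include K₄, and the loopless, leafless graphs that become trees when one vertex is deleted [A].

### New results

**Theorem 1.** There is an absolute constant C (one may take C = 5000) such that, for every G and every n ≥ 1,

$$\pi\left(\beta+\tfrac N2+n-1\right)\le\Lambda_n(G)\le\pi\left(\beta+\tfrac N2+Cn\right).$$

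The lower bound is elementary. The upper bound determines Λ_n(G) up to an additive error independent of G.

A *bond* is the set of edges between two complementary nonempty vertex sets, each inducing a connected subgraph. Let b(G) ≤ β+1 be the largest size of a bond, with b(G) = 0 if there is none. Define the *defect*

$$d(G)=\beta+N+1-b(G)\ \ge N .$$

Thus d(G) = 0 exactly when G is leafless and contracts onto a pumpkin of the same genus.

**Theorem 2.** There is an absolute constant K with the following properties.

**(a)** If β + N ≥ K, then k₁L ≤ π(β + N/2 + 1). Equality holds if and only if Γ is an equilateral pumpkin.

**(b)** If d(G) ≥ K, then k₁L ≤ π(β + N/2). Equality holds if and only if Γ is an equilateral stower.

In particular, among all leafless metric graphs of given length and given large genus, the equilateral pumpkin is the unique maximizer of the spectral gap.

**Corollary 3.** If d(G) ≥ K, then Λ₁(G) = π(β + N/2). If β + N is sufficiently large, then Λ₁(G) = π(β + N/2 + 1) if and only if d(G) = 0.

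The first statement covers, for example, every graph with at least K leaves and every large complete graph. Between these two regimes, stowers and pumpkins are not always optimal.

**Proposition 4.** For every β ≥ 2 there is a graph of genus β with N = d(G) = 2 and

$$\Lambda_1(G)\ge\pi(\beta+1)+2\arcsin\tfrac13 .$$

No stower or pumpkin obtained by contracting edges of this graph attains Λ₁(G).

The constant K is effective but very large. I do not know whether (a) holds in small genus. For large graphs with 0 < d(G) < K, the results determine Λ₁(G) only to within π.

### Outline

Normalize k_n = 1 and take a minimal spanning tree. Then L − π(β+N/2) = τ − a, where τ is the length of the tree and a measures how far the other edges fall short of their stower lengths.

An inequality for Prüfer angles bounds τ by a, with a factor of two to spare, on any region where ∫(f′² − f²) is nonnegative (Lemma 5). Few disjoint regions can fail this nonnegativity by a definite margin (Lemma 6). This gives Theorem 1, and shows that a is bounded on near-maximizers of k₁L.

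For a large near-maximizer, we then contract a negligible part of the tree. After that, removing at most two vertices leaves only regions to which Lemma 5 applies. This gives Theorem 2.

## 2. Preliminaries

On H¹(Γ), put Q(f) = ∫(f′² − f²). Let ind Γ be the maximal dimension of a subspace on which Q is negative definite. Then k_n ≥ 1 if and only if ind Γ ≤ n. Put

$$X(\Gamma)=L-\pi(\beta+N/2).$$

We use two standard facts.

- Shortening or contracting an edge does not increase the index. To see this, extend test functions by a constant across the removed segment.
- Eigenvalues depend continuously on the edge lengths, also when some lengths tend to zero and those edges are contracted [BL, Appendix A; BLS].

Let V be the set of vertices of degree at least three. An edge is *inner* if both ends lie in V, and *pendant* otherwise. Put m = β + N. Counting degrees gives |V| ≤ 2m. For A ⊂ V, let E(A) be the set of edges with an end in A.

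### The vertex form

Call Γ *reduced* if its inner edges are shorter than π and its pendant edges are shorter than π/2. For a reduced graph, define the *shortfall* α_e and the *mass* μ_e by

$$\alpha_e=\pi-\ell_e,\quad \mu_e=2\tan(\ell_e/2)\qquad(e\text{ inner}),$$

$$\alpha_e=\tfrac\pi2-\ell_e,\quad \mu_e=\tan\ell_e\qquad(e\text{ pendant}).$$

Each ψ ∈ ℝ^V extends uniquely to a solution of f″ + f = 0 on the edges, with f′ = 0 at the leaves. We identify ψ with this extension. Let ψ̄_e = (ψ_u+ψ_v)/2 for an inner edge uv, and ψ̄_e = ψ_u for a pendant edge at u. The usual Dirichlet-to-Neumann computation gives

$$Q(\psi)=D(\psi)-M(\psi),\qquad D(\psi)=\sum_{e=uv\text{ inner}}\frac{(\psi_u-\psi_v)^2}{\mu_e},\qquad M(\psi)=\sum_e\mu_e\bar\psi_e^{\,2}.$$

Equivalently, an inner edge uv contributes

$$(\psi_u^2+\psi_v^2)\cot\ell_e-\frac{2\psi_u\psi_v}{\sin\ell_e}.\tag{1}$$

Call A ⊂ V *stable* if Q(ψ) ≥ 0 for every ψ ∈ ℝ^V supported in A. Subsets of stable sets are stable.

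For 0 < s < 1, let Γ^s be the reduced graph with masses sμ_e. A superscript s refers to this graph. The inner edges are ordered by length in the same way in Γ and Γ^s. Concavity of arctan gives

$$\ell_e^s\ge s\,\ell_e,\qquad \alpha_e^s\le\alpha_e/s.\tag{2}$$

Call A *s-stable* if it is stable in Γ^s, and *s-unstable* otherwise. Thus s-stability means D ≥ s²M on functions supported in A.

### Forests

For nonempty S ⊂ V, an *S-forest* is a set F of inner edges that becomes a spanning tree on V when S is identified to a point. It is *minimal* if it has least total length. Spanning trees will always be spanning trees on V. We use the following standard facts.

- **(F1)** The sorted edge lengths of a minimal S-forest are termwise no larger than those of any other S-forest.
- **(F2)** If T is a minimal spanning tree, each inner edge outside T is at least as long as every edge on the T-path between its ends. Consequently, T contains a minimal S-forest for each S, and contracting edges of T leaves a minimal spanning tree.
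- **(F3)** If F is a minimal S-forest and A is a union of components of F − S, then F ∩ E(A) is a minimal (V∖A)-forest. Otherwise one could replace it and shorten F.

Put

$$\tau(F)=\sum_{e\in F}\ell_e,\qquad a(F)=\sum_{e\notin F}\alpha_e.$$

The second sum includes the pendant edges, as does the phrase "non-tree edges" below. There are β + |S| − 1 inner edges outside an S-forest, so

$$X(\Gamma)=\pi(|S|-1)+\tau(F)-a(F).\tag{3}$$

## 3. Two lemmas

Define H(t) = 2 arctan(2 tan t) on [0, π/2], with H(π/2) = π. Its derivative is 4/(1+3 sin²t). Hence H is concave, H(t) ≥ 2t, and H(t) − t is increasing.

**Lemma 5.** Let Γ be reduced, let A ⊊ V be stable, and let F be a minimal (V∖A)-forest. Then every edge of F has length at most π/2, and

$$\sum_{e\in E(A)\setminus F}\alpha_e\ \ge\ \sum_{e\in F}H(\ell_e).$$

*Proof.* The matrix of Q on ℝ^A is positive semidefinite, and its off-diagonal entries are nonpositive. Apply Perron–Frobenius to each irreducible block. This gives φ that is positive on A and zero on V∖A, with (Qφ)_v ≥ 0 for v ∈ A. In other words, the outgoing derivatives of φ at each v ∈ A have nonpositive sum.

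Along a half-edge h leaving v ∈ A, write φ(x) = c sin(x+θ_h), with c > 0 and 0 < θ_h < π. Then

$$\sum_{h\text{ at }v}\cot\theta_h\le0.\tag{4}$$

Since φ is positive in the interior of each edge of E(A), we have

$$\alpha_e=\sum_{h\text{ a half-edge of }e\text{ based in }A}\theta_h .\tag{5}$$

Indeed, θ_h + θ_{h′} + ℓ_e = π if both ends lie in A. If the other end lies in V∖A, then θ_h + ℓ_e = π. If e is pendant, then θ_h + ℓ_e = π/2.

Fix v ∈ A and write its largest angle as π − η_v. By (4), 0 < η_v ≤ π/2. Let σ be the sum of the other angles at v, of which there are at least two. We claim that σ ≥ H(η_v).

This is clear if σ ≥ π. Otherwise, let x and y be the two largest of these other angles. The remaining ones are acute, so (4) gives

$$\cot\eta_v\ge\cot x+\cot y=\frac{\sin(x+y)}{\sin x\sin y}\ge2\cot\frac{x+y}2\ge2\cot\frac\sigma2 .$$

This proves the claim. Summing over v and using (5), we obtain

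$$\sum_{e\in E(A)}\alpha_e\ge\pi|A|+\sum_{v\in A}\bigl(H(\eta_v)-\eta_v\bigr).\tag{6}$$

Let e(v) be an edge carrying the largest angle at v. Along it, φ(x) = c sin(η_v − x). Hence e(v) is inner, its length is at most η_v, and φ is strictly smaller at its other end. The edges e(v) therefore form a (V∖A)-forest.

By (F1), the edges of F have length at most π/2. By (F1) and the monotonicity of H(t) − t, the last sum in (6) is at least Σ_F(H(ℓ_e) − ℓ_e). Subtracting Σ_F α_e = π|A| − Σ_F ℓ_e finishes the proof. ∎

**Lemma 6.** Let Γ be reduced, with ind Γ ≤ n, and let 0 < s < 1.

**(i)** Any family of pairwise disjoint s-unstable sets has fewer than 2n/(1−s²) members.

**(ii)** Suppose n = 1, and put W = Σ_e μ_e. Then

$$D(\psi)\ge M(\psi)-\frac1W\Bigl(\sum_e\mu_e\bar\psi_e\Bigr)^2 .\tag{7}$$

In particular, A is s-stable whenever E(A) has total mass at most (1−s²)W.

*Proof.* (i) Put Yψ = (√μ_e ψ̄_e)_e, so that M(ψ) = |Yψ|². Since D + M is positive definite, there is a basis orthogonal for both D and M. At most n of its vectors satisfy D < M. Let Π be the orthogonal projection onto the span of their images under Y. Then Π has rank at most n, and

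$$D(\psi)\ge|Y\psi|^2-|\Pi Y\psi|^2 .$$

Each s-unstable set A_i therefore gives a unit vector y_i, supported on E(A_i), with |Πy_i|² > 1 − s².

An edge belongs to at most two of the sets E(A_i). By Cauchy–Schwarz, Σ_i⟨ξ,y_i⟩² ≤ 2 for every unit vector ξ. Summing over an orthonormal basis of the range of Π gives Σ_i|Πy_i|² ≤ 2n, which proves (i).

(ii) The constant vector satisfies Q(1) = −W < 0. Hence Q ≥ 0 on its Q-orthogonal complement. Apply this to ψ − c, where c = W⁻¹Σμ_eψ̄_e, to obtain (7). The last assertion follows from (7) by Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1

**Proposition 7.** Let Γ be reduced, with ind Γ ≤ n, and let T be a minimal spanning tree. Then

$$\tau(T)\le0.9996\,a(T)+13000\,n .$$

*Proof.* Take s² = 0.999 and write a^s = a^s(T).

**Step 1: cutting the tree into stable pieces.** Root T at a vertex r and start with S = {r}. Process the other vertices, children before parents. At v, let B_v consist of v and those descendants that can be reached from v in T without meeting S. If B_v is s-unstable, add v to S.

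The unstable sets found in this way are disjoint, so |S| ≤ 2000n by Lemma 6(i). Every component of T − S is s-stable.

Choose a minimal S-forest F ⊂ T. By (F3), Lemma 5 applies in Γ^s to each component of F − S. An edge meets at most two components. Hence all edges of F have ℓ^s_e ≤ π/2, and

$$\tfrac12\sum_{e\in F}H(\ell_e^s)\le a^s(F)\le a^s+\pi|S|.\tag{8}$$

Since H(π/2) = π, this estimate leaves no margin for edges of length close to π/2. We count those edges separately.

**Step 2: the tall edges.** Call e ∈ T *tall* if ℓ^s_e ≥ π/2 − 0.02, and let J be the number of tall edges. Contract all other edges of T in Γ.

The result Γ_* is reduced and has index at most n. It has a rooted minimal spanning tree with J+1 vertices, all of degree at least three in Γ_*. The non-tree edges are the same as before. By (F2), every inner edge of Γ_* that is not a loop has ℓ^s_e ≥ π/2 − 0.02.

In Γ_*, choose a maximal disjoint family of s-unstable sets of size at most two. Let Z be its union together with the root. Lemma 6(i) gives |Z| ≤ 4000n.

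Call a vertex *crowded* if it meets at least 40 non-loop inner edges with ℓ^s_e < π/2. There are at most J + 2a^s/π such edges. So the set Z′ consisting of Z and the crowded vertices satisfies

$$|Z'|\le|Z|+\frac J{20}+\frac{a^s}{10\pi}.$$

For v ∉ Z′, formula (1) gives Q^s(1_v) ≤ 40 tan(0.02) < 1, since loops and pendant edges contribute negatively. If distinct u, v ∉ Z′ were adjacent, then

$$Q^s(1_u+1_v)\le Q^s(1_u)+Q^s(1_v)-2<0,$$

contradicting maximality. So the vertices outside Z′ are pairwise nonadjacent.

In particular, every child of such a vertex lies in Z′. Hence at least J − 2|Z′| vertices outside Z′ have no children. Each of them is s-stable as a singleton. By Lemma 5, the non-tree edges at each have total shortfall at least H(π/2 − 0.02) > 3 in Γ_*^s.

These edge sets are disjoint, so

$$a^s\ge3\Bigl(\tfrac9{10}J-2|Z|-\frac{a^s}{5\pi}\Bigr).$$

Rearranging gives

$$\tfrac\pi2J\le\tfrac34a^s+4|Z|.\tag{9}$$

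**Step 3: combining the estimates.** Let p and q be the total ℓ^s-lengths of the tall and non-tall edges of F, respectively. We have H(π/2 − 0.02) ≥ π − tan(0.02). By concavity, H(t) ≥ 2.012t for t ≤ π/2 − 0.02. Thus (8) and (9) give

$$p+1.006\,q\le a^s+\pi|S|,\qquad p\le\tfrac34a^s+4|Z|.$$

Add 0.006 times the second inequality to the first. Since τ^s(T) ≤ p + q + π|S|, we obtain

$$\tau^s(T)\le0.9986\,a^s+2\pi|S|+0.024|Z|\le0.9986\,a^s+12700\,n .$$

Now apply (2), noting that 0.9986/0.999 < 0.9996. ∎

*Proof of Theorem 1.* Normalize k_n = 1, so that ind Γ ≤ n. Suppose an inner edge exceeds π, or a pendant edge exceeds π/2, by an amount r > 0. It then supports a negative subspace of dimension ⌈r/π⌉ whose functions vanish on V. The sum of these excesses is therefore at most πn.

Remove the excesses and multiply all lengths by λ < 1. The resulting graph is reduced and has index at most n. By (3) and Proposition 7, it satisfies X ≤ 13000n. Letting λ → 1 gives

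$$X(\Gamma)\le(13000+\pi)n\le5000\,\pi n.$$

For the lower bound, contract a spanning tree to obtain a stower. Give its loops length π and its pendant edges length π/2, and then lengthen one edge by (n−1)π. On functions vanishing at the centre, Q has index n−1. Hence the full index is at most n, and k_n ≥ 1. Continuity in the edge lengths completes the proof. ∎

## 5. Proof of Theorem 2

**Proposition 8.** There are absolute constants K₀ and γ ∈ (0,1) with the following property. Let Γ be reduced, with ind Γ ≤ 1, X(Γ) ≥ −1 and m ≥ K₀. Let T be a minimal spanning tree, put a = a(T), and let t be the largest edge length in T (t = 0 if T has no edges). Then

$$X(\Gamma)\le\pi-\tfrac\gamma2\,(a+\pi-t).\tag{10}$$

If also d(G) ≥ K₀, then

$$X(\Gamma)\le-\tfrac\gamma2\,a.\tag{11}$$

*Proof.* By (3) and Proposition 7, 0.0004a ≤ 13001. Hence a + π ≤ R, where R = 4·10⁷. Set

$$\gamma=\frac{\pi}{32R},\qquad \varepsilon=\frac\gamma4,\qquad s^2=1-\gamma .$$

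The integer K₀ ≥ 2R will be chosen in Step 2.

We first note that

$$\text{any } j\ge2R\text{ non-tree edges have total mass at least } j^2/(8a).\tag{12}$$

Indeed, at least half of them have α_e ≤ 2a/j ≤ 1, and for these μ_e ≥ cot α_e ≥ 1/(2α_e). In particular, W ≥ m²/(8a).

**Step 1: the core of the tree.** Define a measure ω on V, of total weight W, as follows. Each inner edge gives half its mass to each end. Each pendant edge gives all its mass to its end in V.

Deleting an edge g ∈ T splits V into two *sides*, B and B^c. Call g a *core* edge if both sides have weight at least εW. Call it *balanced* if both sides have weight greater than (1−ε)W/2.

If g lies between two other edges of T, each side of g contains a side of one of them. So the core edges form a subtree, possibly empty, and so do the balanced edges. Three balanced edges cannot meet at a vertex, since (1−ε)/2 > 1/3. Thus the balanced edges form a path P.

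The vertices lying between the two extreme edges of P, including those on side branches, have total weight less than εW. Consequently, the rest of the core can attach to P only at its two endpoints.

**Step 2: core edges are short.** Fix a core edge g with sides B and B^c. An edge *crosses* g if it joins B to B^c; pendant edges never cross. Let ν_g be the total mass of the edges that do not cross g. Write ν_g = ν′ + ν″, according to whether these edges lie on the side B or B^c.

Apply (7) to ψ = 1_B. Its right side equals

$$\frac{\nu'\,\omega(B^c)+\nu''\,\omega(B)}{2W}\ \ge\ \frac\varepsilon2\,\nu_g .$$

Its left side is the sum of 1/μ_e over the crossing edges. By (F2), each term is at most 1/μ_g ≤ 1/ℓ_g. We use this for g itself and for the non-tree edges with α_e ≥ π/2, of which there are at most a. For the other crossing edges, 1/μ_e = ½ tan(α_e/2) ≤ α_e/2.

Hence D(1_B) ≤ (1+a)/ℓ_g + a/2 ≤ 3R/ℓ_g, and so

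$$\ell_g\le\frac{6R}{\varepsilon\,\nu_g}.\tag{13}$$

Both sides of g have weight at least (W − ν_g)/2. So if g is not balanced, then ν_g ≥ εW. Since T has at most 2m edges, (12) and (13) give

$$\sum_{g\text{ core, not balanced}}\ell_g\le\frac{96R}{\varepsilon^2K_0}\,a.\tag{14}$$

When d(G) ≥ K₀, we can also bound the length of P. Let g₁, …, g_r be its edges in order. Let n_i be the number of non-tree edges that do not cross g_i. The edges crossing g_i form a bond, so

$$n_i\ge m-(b(G)-1)=d(G)\ge K_0.$$

For i < j, there are j − i vertices of P between g_i and g_j. Delete the edges of P from T. The component containing each of these vertices meets a non-tree edge, because all degrees in V are at least three. Such an edge cannot cross both g_i and g_j, and it meets at most two components. Therefore n_i + n_j ≥ (j−i)/2.

If i₀ minimizes n_i, it follows that n_i ≥ max(K₀, |i−i₀|/4). Hence Σ n_i⁻² ≤ 17/K₀. By (12) and (13),

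$$\sum_{g\in P}\ell_g\le\frac{816R}{\varepsilon K_0}\,a\qquad\text{if }d(G)\ge K_0.\tag{15}$$

Choose K₀ so that the right sides of (14) and (15) sum to at most γa/2.

**Step 3: contraction.** There are two cases.

- *Case 1: d(G) ≥ K₀, or there is no balanced edge.* Contract the entire core to a vertex x, and put S = {x}. If the core is empty, take x to be an ω-centroid of T, that is, a vertex whose removal leaves components of weight at most W/2.
- *Case 2: otherwise.* Contract the unbalanced core edges, and let S consist of the two endpoints of P.

Call the resulting graph and tree Γ_* and T_*. By Step 2,

$$X(\Gamma)\le X(\Gamma_*)+\gamma a/2.\tag{16}$$

Every component of T_* − S is a set of original vertices of weight less than εW. Indeed, it is either the light side of a non-core edge or the middle part of P described in Step 1.

If A lies in a union of two such components, then E(A) has mass at most 2ω(A) < 4εW = (1−s²)W. By Lemma 6(ii), A is s-stable in Γ. No contracted edge meets A, so A is also s-stable in Γ_*.

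**Step 4: the remaining forest.** Choose a minimal S-forest F ⊂ T_*. We claim that

$$\tau(F)\le(1-\gamma)\,a(F).\tag{17}$$

Let e₀ ∉ F maximize α^s_e, and write α₀ for this maximum. Partition the vertices of T_* − S into the components of F − S. If e₀ joins two different components, merge those two into one part.

All parts are s-stable by Step 3. Each edge meets at most two parts, and e₀ meets at most one. Summing Lemma 5 over the parts gives

$$\sum_{g\in F}H(\ell_g^s)\le2a^s(F)-\alpha_0 .\tag{18}$$

Next, ℓ^s_g ≤ α₀ for every g ∈ F. Suppose instead that α₀ < ℓ^s_g; recall that ℓ^s_g ≤ π/2 by Lemma 5. Let B be the set of vertices that g separates from S in F. This set is s-stable. Consider the contributions to Q^s(1_B):

- The edge g contributes cot ℓ^s_g.
- Edges of F inside B contribute negatively.
- Each e ∈ E(B)∖F contributes at most −cot α^s_e, which is less than −cot ℓ^s_g ≤ 0.

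There is at least one edge of the last kind, since B contains a vertex of degree one in F. Thus Q^s(1_B) < 0, a contradiction.

If α₀ ≤ π/4, all edges of F have ℓ^s_g ≤ π/4. On [0, π/4], concavity gives H(u) ≥ 8u/3. So (18) yields τ^s(F) ≤ ¾a^s(F).

If α₀ > π/4, then (18) and H(u) ≥ 2u yield τ^s(F) ≤ a^s(F) − π/8.

Since a^s(F) ≤ (a+π)/s ≤ 2R, both cases give τ^s(F) ≤ (1−2γ)a^s(F). By (2),

$$\tau(F)\le\frac{1-2\gamma}{1-\gamma}\,a(F)\le(1-\gamma)\,a(F).$$

This proves (17).

**Step 5: conclusion.** By (3), (16) and (17),

$$X(\Gamma)\le\pi(|S|-1)-\gamma\,a(F)+\gamma a/2 .$$

In Case 1, |S| = 1 and a(F) = a. This gives (11), which implies (10). In Case 2, |S| = 2 and F omits one edge of T_*. Hence a(F) ≥ a + π − t, which gives (10). ∎

To treat graphs that are not reduced, we need one more lemma.

**Lemma 9.** Suppose ind Γ ≤ 1.

**(i)** If an edge contains a segment [u,w] of length π, then Q ≥ 0 on {f : f(u) + f(w) = 0}.

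**(ii)** If a pendant edge contains a point w at distance π/2 from its leaf, then Q ≥ 0 on {f : f(w) = 0}.

*Proof.* In (i), let σ = sin x on the segment. In (ii), let σ = sin x on the segment from w to the leaf. Extend σ by zero. Then Q(σ) = 0, and Q(σ,f) equals −f(u) − f(w) or −f(w), respectively. In particular, Q(σ,·) ≠ 0.

Suppose Q(σ,f) = 0 and Q(f) < 0. Since the index is at most one, Q ≥ 0 on the Q-orthogonal complement of f. The null vector σ lies in this complement, so it is Q-orthogonal to all of it. It is also Q-orthogonal to f. Hence Q(σ,·) = 0, a contradiction. ∎

*Proof of Theorem 2.* Take K = K₀ + 2. Since d(G) ≤ m + 1, we have m ≥ K₀ in both parts. The two model graphs attain equality. For the inequalities and uniqueness, normalize k₁ = 1; we may assume X(Γ) ≥ 0.

**Graphs without overlong edges.** Suppose first that all inner edges have length at most π and all pendant edges have length at most π/2. Multiply the lengths by λ < 1, apply Proposition 8, and let λ → 1. Then (10) holds for Γ, and so does (11) when d(G) ≥ K₀. This proves both inequalities.

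If X = 0 in (b), then (11) gives a = 0, and (3) gives τ(T) = 0. So Γ is an equilateral stower.

If X = π in (a), then (10) gives a = 0 and t = π, and (3) gives τ(T) = π. Thus T is a single edge uv, all inner edges have length π, and all pendant edges have length π/2. By Lemma 9, Q ≥ 0 on {f(u) + f(v) = 0}.

A loop or pendant edge at u would carry a null vector σ = sin x in this subspace, with Q(σ,f) a nonzero multiple of f(u). This is impossible for a nonnegative form. The same holds at v. Hence Γ is an equilateral pumpkin.

**Graphs with an overlong edge.** If an inner edge at u is longer than π, let w be its point at distance π from u along the edge. Add a second edge of length π from u to w. The form of the new edge is nonnegative when f(u) + f(w) = 0, by the antiperiodic Wirtinger inequality.

If instead a pendant edge is longer than π/2, let w be its point at distance π/2 from the leaf. Attach a new pendant edge of length π/2 at w. Its form is nonnegative when f(w) = 0.

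In either case, call the new graph Γ⁺. By Lemma 9, its form is nonnegative on a hyperplane containing all functions that vanish on V ∪ {w}. Therefore ind Γ⁺ ≤ 1, and Γ⁺ has no overlong edge.

The operation preserves X and increases m by one. Subdividing an edge leaves the largest bond size at most max(b(G), 2). Doubling an edge or attaching a pendant edge raises it by at most one. So the defect decreases by at most two.

The first part of the proof now applies to Γ⁺ and gives both inequalities. They are strict: Γ⁺ has large m, a vertex w of degree three, and another vertex of degree at least three, so it is neither a pumpkin nor a stower. ∎

## 6. The maximization problem

Suppose a contraction of G has genus β′ ≤ β and N′ leaves. Each of its leaves comes from a subgraph containing either a leaf or a cycle of G. Hence N′ ≤ N + β − β′, and

$$\beta'+\frac{N'}2\le\frac{\beta+\beta'}2+\frac N2\le\beta+\frac N2.\tag{19}$$

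*Proof of Corollary 3.* The first statement follows from Theorem 2(b) and the lower bound in Theorem 1.

If d(G) = 0, then G contracts onto a pumpkin with β+1 edges. Continuity and Theorem 2(a) give Λ₁(G) = π(β+1).

Conversely, suppose Λ₁(G) = π(β + N/2 + 1). By compactness and continuity, this value is attained by a metric on some contraction of G. By Theorem 1, that contraction has β′ + N′ ≥ K once β + N is sufficiently large. Theorem 2(a) and (19) then force it to be a pumpkin, with β′ = β and N = 0. Its edges give a bond of size β+1 in G, so d(G) = 0. ∎

*Remark.* In a plane graph, bonds of size β+1 correspond to Hamiltonian cycles of the dual graph. Hamiltonicity of 3-connected cubic planar graphs is NP-complete [GJT]. Corollary 3 therefore shows that deciding whether Λ₁(G) = π(β+1) is NP-hard, even for planar triangulations.

*Proof of Proposition 4.* Fix 0 < θ < π/2. Join two vertices x and y by β edges of length π. Join a third vertex u to each of x and y by an edge of length π/2 − θ. Attach pendant edges of length arctan(2 tan θ) at x and at u. This graph has genus β and N = d(G) = 2.

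Suppose f(x) = p, f(y) = −p and f(u) = q. The edges of length π contribute nonnegatively to Q(f). On the other four edges, the solutions of f″ + f = 0 described in §2 minimize Q for the given vertex values. By (1), these edges contribute at least

$$(2p^2+2q^2)\tan\theta-\frac{2q(p-p)}{\cos\theta}-2(p^2+q^2)\tan\theta=0 .$$

Thus Q ≥ 0 on a hyperplane, and k₁ ≥ 1. The total length is

$$L=\pi(\beta+1)+2\bigl(\arctan(2\tan\theta)-\theta\bigr).$$

Taking tan θ = 1/√2 gives L = π(β+1) + 2 arcsin(1/3).

On the other hand, every stower or pumpkin obtained by contraction has k₁L ≤ π(β+1). This follows from (19) and the bound π(E − N/2) of [BL]. The exceptions to that bound are the interval, the circle and the lasso, which all have k₁L ≤ 2π. ∎

## References

[A] S. Ariturk, *Eigenvalue estimates on quantum graphs*, arXiv:1609.07471.

[BCJ] D. Borthwick, L. Corsi, K. Jones, *Sharp diameter bound on the spectral gap for quantum graphs*, Proc. Amer. Math. Soc. 149 (2021), 2879–2890.

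[BKKM] G. Berkolaiko, J. B. Kennedy, P. Kurasov, D. Mugnolo, *Edge connectivity and the spectral gap of combinatorial and quantum graphs*, J. Phys. A 50 (2017), 365201.

[BL] R. Band, G. Lévy, *Quantum graphs which optimize the spectral gap*, Ann. Henri Poincaré 18 (2017), 3269–3323.

[BLS] G. Berkolaiko, Y. Latushkin, S. Sukhtaiev, *Limits of quantum graph operators with shrinking edges*, Adv. Math. 352 (2019), 632–669.

[GJT] M. R. Garey, D. S. Johnson, R. E. Tarjan, *The planar Hamiltonian circuit problem is NP-complete*, SIAM J. Comput. 5 (1976), 704–714.

[KKMM] J. B. Kennedy, P. Kurasov, G. Malenová, D. Mugnolo, *On the spectral gap of a quantum graph*, Ann. Henri Poincaré 17 (2016), 2439–2473.

[KS] P. Kurasov, A. Serio, *On the sharpness of spectral estimates for graph Laplacians*, Rep. Math. Phys. 82 (2018), 63–80.

[S] A. Serio, *On extremal eigenvalues of the graph Laplacian*, arXiv:2008.01542.
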